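# Instanton bundles on $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$ from one matrix equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonelli and Malaspina proved that $(\mathbb P^1)^3$ carries stable, unobstructed instanton bundles, trivial on general lines, for every admissible second Chern class. We give a short proof by linear algebra. We write down a block-diagonal solution of $\beta\alpha=0$ and check that the derivative of this equation is surjective there. This one check both produces the bundle and shows that it is unobstructed.

## 1. Introduction

We work over $\mathbb C$. Let $X=(\mathbb P^1)^3$, and let $h_i$ be the pullback of the class of a point from the $i$-th factor. Put
$$h=h_1+h_2+h_3,\qquad e_1=h_2h_3,\quad e_2=h_1h_3,\quad e_3=h_1h_2 .$$
The lines on $X$ form three families. Those of class $e_i$ are obtained by fixing the two coordinates other than the $i$-th.

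An *instanton bundle* is a rank two vector bundle $E$ on $X$, $\mu$-semistable with respect to $h$, such that
$$c_1(E)=0,\qquad H^0(E)=H^1(E(-h))=0.$$
The $\mu$-stable ones with given $c_2$ form an open subscheme $MI(c_2)$ of the moduli space of stable sheaves.

**Theorem A** (Antonelli–Malaspina [AM1, Theorem 1.2]). *Let $k_1,k_2,k_3\ge0$ be integers with $k=k_1+k_2+k_3\ge2$. There is a $\mu$-stable instanton bundle $E$ with $c_2(E)=k_1e_1+k_2e_2+k_3e_3$ which is trivial on the general line of each family and satisfies*
$$\dim\operatorname{Ext}^1(E,E)=4k-3,\qquad \operatorname{Ext}^2(E,E)=\operatorname{Ext}^3(E,E)=0 .$$
*In particular, $MI(k_1e_1+k_2e_2+k_3e_3)$ has a generically smooth irreducible component of dimension $4k-3$.*

### Previous work

The proof in [AM1] follows Faenzi's method [Fa] and is an induction on $k$. The base case uses the rank two Ulrich bundles of [CFM] and, for their splitting on lines, elliptic curves on a sextic del Pezzo surface. The inductive step deforms the kernel of a surjection $E\to\mathcal O_L$, where $L$ is a line. An analysis of double duals and a dimension count then show that the general deformation is locally free.

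A more direct route is provided by the 't Hooft bundles of [AM2], which follows [AMMP]. These come from the Hartshorne–Serre correspondence, applied to disjoint rational curves of classes $ae_1+e_2$ and $ae_1+e_3$, up to permuting the factors. On that route one computes the normal bundles of the curves, invokes the correspondence, and derives the properties of the bundle from the ideal sheaf of the curves. One factor of $X$ plays a special role, and lines alone do not suffice when all $k_i$ are positive.

### What is new

The new contribution is the proof in §2. Its only specific input is an elementary lemma about explicit block-diagonal matrices. It treats all triples $(k_1,k_2,k_3)$ and all three families of lines in the same way.

It needs no induction, Ulrich bundles or smoothing of singular sheaves. It also needs no Hartshorne–Serre correspondence or normal bundles, on which both earlier routes depend. Stability follows in a few lines from the other properties, and holds for every polarization.

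Beyond basic sheaf theory, the construction uses only the implicit function theorem. Riemann–Roch gives the number $4k-3$. The last sentence of Theorem A uses the usual smoothness criterion for moduli spaces.

In §3 we also give a short proof of the other theorem of [AM1], which describes instanton bundles by monads. It is not used in §2.

### Sources of ideas

Computing deformations from a monad is classical; see [OSS, Chapter II]. Equation (1) below is modelled on the equation $[B_1,B_2]+IJ=0$ of the ADHM construction [ADHM]. The idea that each line contributes one unit of charge is in [Fa, AM1]. Our monad is a perturbation of one whose cohomology has a section vanishing on disjoint lines. Such bundles are studied in [CL]. On prime Fano threefolds, bundles with sections are the starting point of a different deformation argument in [ACG].

## 2. Proof of Theorem A

Let $x_i$ be an affine coordinate on the $i$-th factor. We write sections of $\mathcal O(\sum d_ih_i)$ as polynomials of degree at most $d_i$ in $x_i$. For example, the section $1$ of $\mathcal O(h_i)$ vanishes exactly where $x_i=\infty$.

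A *monad* is a complex of vector bundles in degrees $-1,0,1$ whose first map is injective, and whose second map is surjective, on every fibre. Its cohomology is a vector bundle in degree $0$.

We use two standard facts.

* **(K)** By the Künneth formula, $\mathcal O(\sum d_ih_i)$ has no cohomology at all if some $d_i=-1$. It has no higher cohomology if all $d_i\ge-1$.
* **(H)** Suppose a bounded complex of sheaves has a single cohomology sheaf $F$, in degree $0$, and its terms have no higher cohomology. Then $H^n(F)$ is the $n$-th cohomology of the complex of global sections.

### Step 1. The matrices

Choose two-element subsets $P_1,\dots,P_k$ of $\{1,2,3\}$ so that the subset omitting $i$ occurs $k_i$ times. **Any two of these subsets intersect.** Hence the lines
$$L_j=\{x_p=j\ \text{ for both } p\in P_j\},\qquad j=1,\dots,k,$$
are pairwise disjoint.

Let $W=\mathbb C^k/\mathbb C(1,\dots,1)$, and let $w_1,\dots,w_k\in W$ be the images of the standard basis. **Any $k-1$ of these vectors span $W$.**

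For $P_j=\{p,q\}$ with $p<q$, put
$$\mathcal A_j=\mathcal O(-h_p-h_q),\qquad \mathcal B_j=\mathcal O(-h_p)\oplus\mathcal O(-h_q).$$
Set $\mathcal A=\bigoplus_j\mathcal A_j$, $\mathcal B=\bigoplus_j\mathcal B_j$ and $\mathcal C=W\otimes\mathcal O$. Define maps
$$\alpha_0:\mathcal A\to\mathcal B,\qquad \beta_0:\mathcal B\to\mathcal C,\qquad \gamma:\mathcal A\to\mathcal O$$
block by block. With $u=x_p-j$ and $v=x_q-j$, the $j$-th blocks are
$$\alpha_0=\begin{pmatrix}v\\-u\end{pmatrix}:\mathcal A_j\to\mathcal B_j,\qquad 
\beta_0=(u\,w_j,\ v\,w_j):\mathcal B_j\to\mathcal C,\qquad 
\gamma=1:\mathcal A_j\to\mathcal O .$$
Clearly $\beta_0\alpha_0=0$. Finally, let $\ell_i$ be the line of class $e_i$ through $(0,0,0)$.

**Lemma.** *The pair $(\alpha,\beta)=(\alpha_0,\beta_0)$ has the following properties.*

**(a)** *On every fibre, $(\alpha,\gamma):\mathcal A\to\mathcal B\oplus\mathcal O$ is injective and $\beta$ is surjective.*

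**(b)** *The following linear map is surjective:*
$$\operatorname{Hom}(\mathcal A,\mathcal B)\oplus\operatorname{Hom}(\mathcal B,\mathcal C)\to\operatorname{Hom}(\mathcal A,\mathcal C),\qquad(\dot\alpha,\dot\beta)\mapsto\beta\dot\alpha+\dot\beta\alpha .$$

**(c)** *For $i=1,2,3$, the map $H^1(\mathcal A|_{\ell_i}(-1))\to H^1(\mathcal B|_{\ell_i}(-1))$ induced by $\alpha$ is injective.*

*Proof.* (a) At a point outside $L_j$, the $j$-th block of $\alpha_0$ is injective and the image of $\beta_0$ contains $w_j$. Every point lies on at most one of the lines. So $\beta_0$ is surjective everywhere, and $\alpha_0$ is injective off the lines. At a point of $L_j$, the kernel of $\alpha_0$ is the fibre of $\mathcal A_j$. The map $\gamma$ is nonzero on this fibre, because $x_p=x_q=j\neq\infty$.

(b) Fix $j$, with $p,q,u,v$ as above. It suffices to show that the image contains the summand
$$\operatorname{Hom}(\mathcal A_j,\mathcal C)=W\otimes\langle1,u,v,uv\rangle .$$
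As $\dot\beta$ runs through $\operatorname{Hom}(\mathcal B_j,\mathcal C)$, the products $\dot\beta\alpha_0$ fill $W\otimes\langle u,v,uv\rangle$.

Now let $m\ne j$. The set $P_m$ contains $p$ or $q$, say $p$. Let $\dot\alpha$ be the map $1:\mathcal A_j\to\mathcal O(-h_p)\subset\mathcal B_m$, extended by zero. Then
$$\beta_0\dot\alpha=(x_p-m)\,w_m=u\,w_m+(j-m)\,w_m .$$
So the image also contains $w_m\otimes1$ for every $m\neq j$, and these elements span $W\otimes1$.

(c) If $i\notin P_j$, the $j$-th block contributes nothing to either $H^1$. If $P_j=\{i,r\}$, it contributes one copy of $H^1(\mathcal O_{\mathbb P^1}(-2))=\mathbb C$ to each. The map between these copies is multiplication by $\pm(x_r-j)|_{\ell_i}=\mp j\ne0$. ∎

### Step 2. The bundle

Keep $\gamma$ fixed, and let $U$ be the set of pairs $(\alpha,\beta)$ satisfying (a), (b) and (c). It is open in $\operatorname{Hom}(\mathcal A,\mathcal B)\oplus\operatorname{Hom}(\mathcal B,\mathcal C)$, since these are maximal rank conditions and $X$ is compact.

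Condition (b) says that $(\alpha,\beta)\mapsto\beta\alpha$ is a submersion on $U$. By the implicit function theorem, the image of $U$ is open. By the Lemma, it contains $\beta_0\alpha_0=0$. It therefore contains $w\gamma$ for every small $w\in W=\operatorname{Hom}(\mathcal O,\mathcal C)$.

Since $k\ge2$, we have $W\ne0$. So we can choose $(\alpha,\beta)\in U$ and $w\in W$ with
$$\beta\alpha=w\gamma,\qquad w\ne0.\tag{1}$$
By (1) and (a),
$$M:\qquad \mathcal A\xrightarrow{\ (\alpha,\gamma)\ }\mathcal B\oplus\mathcal O\xrightarrow{\ (\beta,-w)\ }\mathcal C$$
is a monad. Let $E$ be its cohomology bundle.

### Step 3. Its properties

**Chern classes.** For $P_j=\{p,q\}$ we have $\operatorname{ch}\mathcal B_j-\operatorname{ch}\mathcal A_j=1-h_ph_q$. Hence
$$\operatorname{ch}E=\Big(k-\sum k_ie_i\Big)+1-(k-1)=2-\sum k_ie_i .$$
So $E$ has rank two, $c_1(E)=0$ and $c_2(E)=\sum k_ie_i$.

**The instanton vanishings.** We apply (K) and (H). The terms of $M(-h)$ have no cohomology, so $H^1(E(-h))=0$. The terms of $M$ have no higher cohomology, and its complex of global sections is $0\to\mathbb C\xrightarrow{-w}W$. Since $w\ne0$, we get $H^0(E)=0$.

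**Triviality on general lines.** Restrict $M$ to $\ell_i$ and twist by $\mathcal O_{\ell_i}(-1)$. Every summand becomes $\mathcal O(-1)$ or $\mathcal O(-2)$, and the latter occurs only in $\mathcal A$ and $\mathcal B$. Therefore
$$H^0(E|_{\ell_i}(-1))=\ker\big(H^1(\mathcal A|_{\ell_i}(-1))\to H^1(\mathcal B|_{\ell_i}(-1))\big),$$
which is zero by (c). By semicontinuity, $H^0(E|_\ell(-1))=0$ for the general line $\ell$ of class $e_i$. Since $E|_\ell\cong\mathcal O(a)\oplus\mathcal O(-a)$ for some $a$, this forces $a=0$.

**Stability.** The double dual of a rank one subsheaf of $E$ is a line bundle $\mathcal O(\sum d_ih_i)\subset E$ with the same first Chern class. Each family of lines covers $X$, so the inclusion is nonzero on the general line of class $e_i$. As $E$ is trivial on that line, $d_i\le0$. The $d_i$ are not all zero, because $H^0(E)=0$. So the subsheaf has negative slope for every polarization. In particular, $E$ is a $\mu$-stable instanton bundle.

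**The Ext groups.** The complex $M^\vee\otimes M$ has the single cohomology sheaf $E^\vee\otimes E$. Its terms are sums of line bundles with all $d_i\in\{-1,0,1\}$. By (K) and (H), the groups $\operatorname{Ext}^n(E,E)$ are the cohomology groups of its complex of global sections. That complex ends in degrees $1$ and $2$ with
$$\operatorname{Hom}(\mathcal A,\mathcal B\oplus\mathcal O)\oplus\operatorname{Hom}(\mathcal B\oplus\mathcal O,\mathcal C)\longrightarrow\operatorname{Hom}(\mathcal A,\mathcal C).$$
On $\operatorname{Hom}(\mathcal A,\mathcal B)\oplus\operatorname{Hom}(\mathcal B,\mathcal C)$ this differential is the surjective map of (b). Hence
$$\operatorname{Ext}^2(E,E)=\operatorname{Ext}^3(E,E)=0 .$$
Stability gives $\operatorname{Hom}(E,E)=\mathbb C$, and Riemann–Roch gives
$$\chi(E,E)=\int_X\big(4-4c_2(E)\big)\prod_i(1+h_i)=4-4k .$$
Thus $\dim\operatorname{Ext}^1(E,E)=4k-3$.

**The moduli space.** At a stable sheaf $E$ with $\operatorname{Ext}^2(E,E)=0$, the moduli space is smooth of dimension $\dim\operatorname{Ext}^1(E,E)$ [HL, Corollary 4.5.2]. So the component of $MI(\sum k_ie_i)$ through $[E]$ is generically smooth of dimension $4k-3$. This proves Theorem A. ∎

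## 3. Supplement: the monad theorem

Collecting equal summands in the bundles of §2 gives
$$\mathcal A=\bigoplus_{i=1}^3\mathcal O(h_i-h)^{k_i},\qquad \mathcal B=\bigoplus_{i=1}^3\mathcal O(-h_i)^{k-k_i}.$$

**Theorem B** ([AM1, Theorem 1.1]). *Every instanton bundle with $c_2=\sum k_ie_i$ and $k=\sum k_i$ is the cohomology of a monad of each of the forms*
$$\text{(i)}\quad\mathcal A\to\mathcal B\to\mathcal O^{k-2},\qquad\qquad\text{(ii)}\quad\mathcal A\to\mathcal O^{3k+2}\to\mathcal B^\vee .$$
*Conversely, a $\mu$-semistable bundle $E$ which is the cohomology of a monad (i) is an instanton bundle with this $c_2$. The same holds for (ii) if $H^0(E)=0$.*

For (i) we use Beilinson's method [Be], as does [AM1]. We deduce (ii) directly from (i), by reversing a comparison of the two monads noted in [AM1, §2]. This avoids the mutations and the second spectral sequence used there.

*Proof.* Let $E$ be an instanton bundle, and order divisor classes coefficientwise. We have $H^0(E(D))=0$ for $D\le0$. Since $E\cong E^\vee$ and $\omega_X=\mathcal O(-2h)$, Serre duality gives $H^3(E(D))=0$ for $D\ge-2h$, and also $H^2(E(-h))=0$. The Euler sequences
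$$0\to E(D-h_i)\to E(D)^{2}\to E(D+h_i)\to0$$
then give $H^2(E(D))=0$ for all $D\ge-h$, by induction.

For $I\subset\{1,2,3\}$ put $h_I=\sum_{i\in I}h_i$. We have shown that $E(-h_I)$ has cohomology only in degree one. By Riemann–Roch,
$$h^1(E(-h_I))=\int_X(c_2(E)-2)\prod_{i\notin I}(1+h_i)=
\begin{cases}k-2,& I=\emptyset,\\ k-k_i,& I=\{i\},\\ k_i,& I=\{1,2,3\}\setminus\{i\},\\ 0,& I=\{1,2,3\}.\end{cases}$$
In particular, the numerical hypotheses of Theorem A are necessary.

The diagonal of $X\times X$ is the transverse intersection of three divisors, one for each factor of $X$. Its Koszul resolution has terms $\bigoplus_{|I|=n}\mathcal O(-h_I)\boxtimes\mathcal O(-h_I)$. Tensor it with the pullback of $E$ from the first copy of $X$ and push forward to the second. This gives a spectral sequence with first page
$$\mathsf E_1^{-n,t}=\bigoplus_{|I|=n}H^t(E(-h_I))\otimes\mathcal O(-h_I),$$
converging to $E$ in total degree $0$ and to zero otherwise. Only the row $t=1$ is nonzero. That row is therefore a complex of the form (i) whose only cohomology is $E$, in the middle. Since $E$ is locally free, it is a monad.

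For (ii), take the direct sum of Euler sequences
$$0\to\mathcal B\to\mathcal O^{4k}\to\mathcal B^\vee\to0 .$$
As $\operatorname{Ext}^1(\mathcal B^\vee,\mathcal O)=H^1(\mathcal B)=0$, the surjection $\mathcal B\to\mathcal O^{k-2}$ in (i) extends to $\mathcal O^{4k}$. The extension is a surjective constant matrix, so its kernel is $\mathcal O^{3k+2}$. By the snake lemma, $\mathcal O^{3k+2}\to\mathcal B^\vee$ is surjective and has the same kernel as $\mathcal B\to\mathcal O^{k-2}$. This gives (ii).

Conversely, the cohomology $E$ of either monad has Chern character $2-\sum k_ie_i$. By (K), no term of either monad has cohomology after twisting by $-h$, so $H^1(E(-h))=0$. In case (i), we also have $H^0(E)=0$, because $H^0(\mathcal B)=H^1(\mathcal A)=0$. ∎
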